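\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Prb}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\Wish}{\mathsf{Wish}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\rmax}{\rho_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{Bernoulli Factories for Quantum States and Spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct Bernoulli factories for \emph{spectrahedra}, the matrix analogue of the polytopes that admit combinatorial factories. From copies of an unknown full-rank quantum state $\rho$ of dimension $d$, our factory produces a density matrix whose expectation is exactly $\rho$. This gives state tomography that is both physical and unbiased, which is impossible with any fixed number of copies. For every $n$, the factory estimates all observables with at most twice the quantum Cram\'er--Rao variance for $n$ copies, and it uses at most $n+4d/\rmin$ copies in expectation, where $\rmin$ is the unknown smallest eigenvalue. As a function of $d$ and $\rmin$, this overhead is optimal up to a constant factor. Joint measurements on $d$ copies are necessary and sufficient for the task. We also show that a convex set of states has a factory if and only if it is a spectrahedron, which covers quantum channels.
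\end{abstract}

\section{Introduction}

A Bernoulli factory turns samples from a distribution with unknown parameters into an exact sample from a related distribution. The notion comes from the simulation of stochastic processes \citep{asmussen,keane} and is now used in mechanism design \citep{dughmi} and quantum information \citep{dale}.

In the combinatorial version, the biases of several coins form a point $x$ of a polytope, and the factory must return a random vertex with mean $x$. \citet{nps21} proved that this can be done precisely when the polytope is an affine slice of the cube. \citet{nps22} gave explicit factories for flows, and \citet{pln} gave factories whose running time is polynomial away from the boundary. In this paper we replace nonnegative vectors by positive semidefinite matrices, and coin flips by copies of a quantum state. The resulting problem is well known in quantum tomography, where the standard answer to it is negative.

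\paragraph{Sampling a qubit}
A source emits qubits in an unknown mixed state $\rho$, with Bloch vector $r$ satisfying $|r|<1$. We may request and measure as many qubits as we like. We must then announce a unit vector $\hat r$ with $\E[\hat r]=r$ exactly. In other words, we must send a classical message from which a distant party can prepare a qubit whose state is exactly $\rho$.\\

\noindent\emph{Solution:} Request qubits one at a time. When the $m$-th arrives, measure the total spin $j$ of all $m$ qubits. The number $m/2-j$ of singlet pairs never decreases. Stop when it reaches $2$, and throw away the last qubit. The remaining $N$ qubits contain one singlet, so their spin is $j=N/2-1$. Measure them in the spin-coherent states and announce the direction $\hat r$ that comes out.

Given $N$, this last measurement has mean $\langle \vec J\rangle/(j+1)$, where $\vec J$ is the total spin operator. Since $j+1=N/2$, this is the average Bloch vector of the $N$ qubits. The stopping rule treats these qubits symmetrically, so it is also the Bloch vector of the first one. Finally, the spin measurements commute with $\rho^{\otimes m}$, so on average over $N$ they do not disturb the first qubit. Hence $\E[\hat r]=r$.

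\paragraph{Sampling states and channels}
Let $\cD$ be the set of $d\times d$ density matrices, or \emph{states}, with $d\ge2$. An estimator $\hat\rho$ of an unknown $\rho\in\cD$ is \emph{physical} if it always lies in $\cD$, and \emph{unbiased} if $\E[\hat\rho]=\rho$. \citet{schwemmer} showed that the usual physical estimators have significant bias at experimental sample sizes. They also proved that no estimator based on a fixed amount of data has both properties. Later work has accepted this trade-off. \citet{shang} argue for giving up unbiasedness. \citet{psw} constructed the first unbiased estimator with optimal sample complexity, and others followed \citep{pstw,nayak}. All of these can have negative eigenvalues.

The impossibility proof looks at pure states. With a fixed number of copies there is no way around it, because unbiasedness on full-rank states extends to all states by continuity. But a factory chooses when to stop. As in the classical theory, where the coins have biases in $(0,1)$, we ask it to work on every full-rank state and tell it nothing about the distance to the boundary.

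More generally, the state may be known to lie in a closed convex set $K\subseteq\cD$, and we may want $\hat\rho\in K$. We call $K$ a \emph{spectrahedron} if it is the intersection of $\cD$ with an affine subspace. The Choi states of quantum channels form a spectrahedron. So do those of unital channels, which are the matrix analogue of doubly stochastic matrices.

\paragraph{Our Results}
We show that a stopping rule removes the trade-off, at an additive cost in copies that we determine up to a constant. The factory needs the following notation, which Section~\ref{sec:prelim} reviews.

\begin{itemize}
\item \emph{Weak Schur sampling} is a measurement on $m$ copies that returns a Young diagram $\lambda^{(m)}=(\lambda^{(m)}_1\ge\dots\ge\lambda^{(m)}_d\ge0)$ with $m$ boxes. It can be repeated as new copies arrive, and the diagram then grows one box at a time.
\item A diagram $\lambda$ indexes a representation $q_\lambda$ of $d\times d$ matrices on a space $V_\lambda$. We write $\lambda\pm k$ for the diagram with $k$ boxes added to, or removed from, each of the $d$ rows. The spaces $V_\lambda$ and $V_{\lambda\pm k}$ are identified.
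\item $\gamma_k$ is the law of $GG^*$, where $G$ is a $d\times k$ standard complex Gaussian matrix.
\item $\rmin$ and $\rmax$ are the extreme eigenvalues of $\rho$, and $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$ is the fidelity.
\end{itemize}

\begin{algorithm}[H]
\caption{{\sc Bernoulli Factory for Quantum States} (parameter $n\ge1$)}
\label{alg:main}
\begin{algorithmic}
\State Request copies one at a time, and measure $\lambda^{(m)}$ after the $m$-th.
\State Stop at the first $T\ge n$ with $\lambda^{(T)}_d\ge d$.
\State Discard the last copy. Let $\mu=\lambda^{(T-1)}$ and $k=\mu_d$.
\State Measure the register $V_\mu$ of the other copies with the POVM proportional to $q_{\mu-k}(S)\,\gamma_k(dS)$.
\State Output $\hat\rho=S/\tr S$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every full-rank $\rho\in\cD$, Algorithm~\ref{alg:main} halts almost surely and outputs a state $\hat\rho$ with $\E[\hat\rho]=\rho$. It uses $\E[T]\le n+4d/\rmin$ copies. For every Hermitian $B$,
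\[
\Var[\tr(B\hat\rho)]\le\frac2n\left(\tr(\rho B^2)-\tr(\rho B)^2\right),
\qquad\text{and}\qquad
\E[1-F(\rho,\hat\rho)]\le\frac{2(d^2-1)}{n}.
\]
\end{theorem}

The variance bound is twice the quantum Cram\'er--Rao bound for $n$ copies. It holds for all observables at once and has no lower-order term. \citet{psw} reach the same constant as $n\to\infty$, and point out that it is optimal. Infidelity $\varepsilon$ costs $O(d^2/\varepsilon)$ copies whenever $\rmin\ge\varepsilon/d$, which matches the lower bound of \citet{haah} for arbitrary estimators.

Our second result is the matrix version of the characterization of \citet{nps21}.

\begin{theorem}\label{thm:spec}
Let $K\subseteq\cD$ be closed and convex and contain a full-rank state. Then $K$ has a Bernoulli factory if and only if it is a spectrahedron. In that case, for every integer $j\ge1$ there is a factory with $\E[T]\le(4d+2j)/\rmin$. If $j\ge2$, it also satisfies $\E[1-F(\rho,\hat\rho)]\le\rmax\dim(K)/(j-1)$. Only its classical post-processing depends on $K$.
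\end{theorem}

For example, an unknown channel with full-rank Choi state has an unbiased estimator that is always a channel, and that is always unital if the channel is known to be. The separable states have no factory. Diagonal states give back the classical problem. For a flow polytope with $m$ edges, take $\rho=\frac1m\mathrm{diag}(x_e,1-x_e)_e$, so that one copy is one flip of a random coin. The theorem then gives a factory with $O(m^2/\delta_*)$ expected flips, where $\delta_*=\min_e\min(x_e,1-x_e)$.

Our third result shows that the costs above cannot be avoided.

\begin{theorem}\label{thm:lower}
Every Bernoulli factory for $\cD$ has the following properties.
\begin{enumerate}
\item[(a)] It never halts on a singular state, and $\E[T]\ge\tr(\rho^{-1})$ on every full-rank state.
\item[(b)] For every $\delta\in(0,1/d]$ there is a state with $\rmin=\delta$ on which
\[
\E[T]\ \ge\ \max\left\{d^2,\ (d-1)\left(\frac1\delta-d\right)\right\}\ \ge\ \frac{d-1}{2\delta}.
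\]
\item[(c)] It cannot be built from measurements on at most $d-1$ copies at a time, with only classical information kept between them.
\end{enumerate}
In contrast with (c), every spectrahedron has a factory that measures $d$ copies at a time.
\end{theorem}

On the states used for (b), Algorithm~\ref{alg:main} with $n=1$ takes at most $d/\delta+4d^2$ copies in expectation. So as $\delta\to0$ it is within a factor $d/(d-1)$ of optimal on these states.

The algorithm rests on one observation. Once the last row of the diagram has $d-1$ boxes, the map that keeps one copy at random can be carried out by measuring and preparing. We cannot simply stop at that moment, since the copy that triggers the stop is not a typical copy. We therefore wait for one more box and drop the copy that brought it. This is the device behind the inverse sampling of \citet{haldane}. Measurements of the form $q_\lambda(S)\,\pi(dS)$ go back to \citet{keyl} and \citet{haah}, and \citet{nayak} use a Gaussian measurement to get an unbiased Hermitian estimate. Ours first removes the full columns of the diagram, and this makes the estimate positive. The threshold $d-1$ is also visible in the estimator of \citet{psw}, whose eigenvalues are nonnegative when $\lambda_d\ge d-1$.

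For Theorem~\ref{thm:spec}, we show that the same kind of stopping rule produces an exact Wishart matrix with covariance $\rho^{-1}$. This is an exponential family whose natural parameter is $\rho$ itself. The completeness argument of \citet{lehmann} then enforces any affine constraint on $\rho$, with no further copies.

\paragraph{Why exact sampling?}
Bias does not average out. An average of many physical but biased estimates converges to the wrong state, and \citet{schwemmer} show that such errors can suggest entanglement where there is none. Averages of our estimates are physical and converge to $\rho$. Exactness also lets a classical message stand in for a copy of $\rho$. Any number of parties can prepare $\hat\rho$, and each holds a system in state exactly $\rho$. Likewise, preparing $\hat\rho^{\top}$ gives exactly $\rho^{\top}$, although transposition is not a quantum operation. Earlier protocols for broadcasting mixed qubits use a fixed number of copies. They preserve the direction of the Bloch vector but in general change its length \citep{dariano,chiribella}.

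\section{Preliminaries}\label{sec:prelim}

\subsection{Bernoulli Factories for States}

A \emph{sequential measurement} requests copies one at a time, applies arbitrary quantum operations to the systems it holds, and may halt with a classical record $\omega$. The record determines the number $T=T(\omega)$ of copies used.

\begin{definition}
Let $K\subseteq\cD$ be closed and convex and contain a full-rank state. A Bernoulli factory for $K$ is a sequential measurement together with an output $\hat\rho_\omega\in K$, such that for every full-rank $\rho\in K$ it halts almost surely and $\E_\rho[\hat\rho]=\rho$.
\end{definition}

By Carath\'eodory's theorem, the output can always be replaced by a random extreme point of $K$ with the same mean. This is a pure state when $K=\cD$, and a vertex when $K$ is a polytope.

Let $\Prb_*$ be the law of the record when $\rho=I/d$. By the Born rule there are operators $M_\omega\succeq0$ on $(\bbC^d)^{\otimes T(\omega)}$ such that
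\begin{equation}\label{eq:likelihood}
\Prb_\rho(d\omega)=p_\omega(\rho)\,\Prb_*(d\omega),\qquad p_\omega(\rho)=\tr\big[M_\omega\,\rho^{\otimes T(\omega)}\big],\qquad p_\omega(I/d)=1 .
\end{equation}
In particular $p_\omega(\rho)>0$ for full-rank $\rho$. Since the procedure can be run on any state of $N$ systems,
\begin{equation}\label{eq:subpovm}
\int_{T(\omega)\le N}M_\omega\otimes I^{\otimes(N-T(\omega))}\,\Prb_*(d\omega)\preceq I\qquad\text{for every }N.
\end{equation}

\subsection{Schur--Weyl Duality}

Schur--Weyl duality gives $(\bbC^d)^{\otimes m}=\bigoplus_\lambda V_\lambda\otimes\bbC^{f^\lambda}$, where $\lambda$ runs over diagrams with $|\lambda|=m$ boxes and at most $d$ rows. Here $A^{\otimes m}=\bigoplus_\lambda q_\lambda(A)\otimes I$, and permutations of the copies act on the second factors. Let $\Pi_\lambda$ be the projector onto the $\lambda$-th summand. Write $s_\lambda=\tr q_\lambda$ for the Schur polynomial, and $(a)_\lambda=\prod_{(i,j)\in\lambda}(a+j-i)$, where $(i,j)$ is the box in row $i$ and column $j$. We use the following standard facts; see \citet{fulton} and \citet{wright}.

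\begin{itemize}
\item[(S1)] The map $q_\lambda$ is multiplicative, preserves positive semidefiniteness, and is irreducible on unitaries. We have $q_{\lambda+k}(A)=\det(A)^kq_\lambda(A)$. If $A$ is singular and $\lambda_d\ge1$, then $q_\lambda(A)=0$.
\item[(S2)] If $P$ is a projector of rank $r$, then $s_\lambda(P)=f^\lambda(r)_\lambda/|\lambda|!$. With $l_i=\lambda_i+d-i$, we have $f^\lambda=|\lambda|!\,\prod_{i<j}(l_i-l_j)/\prod_il_i!$.
\item[(S3)] The projectors $\Pi_\lambda\otimes I$, for all $|\lambda|\le N$, commute with each other and with $\rho^{\otimes N}$. Measuring them gives diagrams $\lambda^{(1)},\lambda^{(2)},\dots$ that grow by one box at a time. There are $f^\lambda$ growth paths that end at $\lambda$. Each has probability $s_\lambda(\rho)$ and leaves $V_\lambda$ in the state $q_\lambda(\rho)/s_\lambda(\rho)$.
\item[(S4)] Let $X$ be the sum of the transpositions of copy $m+1$ with each earlier copy. On the subspace where the $(m+1)$-st box is $(i,j)$, it acts as the scalar $j-i$.
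\item[(S5)] The number of rows of $\lambda^{(m)}$ has the law of the length of the longest strictly decreasing subsequence in a word of $m$ independent letters from $\{1,\dots,d\}$, whose probabilities are the eigenvalues of $\rho$. Also, $\lambda^{(m)}/m$ converges in probability to the spectrum of $\rho$.
\end{itemize}

Let $\tau_k=\min\{m:\lambda^{(m)}_d\ge k\}$. By (S5), $\tau_k$ is almost surely finite when $\rho$ has full rank.

\subsection{Wishart Matrices}

Let $\Wish_k(\rho)$ be the law of $W=\rho^{-1/2}S\rho^{-1/2}$ with $S\sim\gamma_k$. For $k\ge d$ its density is
\begin{equation}\label{eq:density}
c_{d,k}\,\det(\rho)^k\det(W)^{k-d}e^{-\tr(\rho W)},\qquad W\succ0 .
\end{equation}
We need three known moment formulas \citep{graczyk}. The first is Wick's formula in the Schur--Weyl decomposition: for every $k\ge1$,
\begin{equation}\label{eq:wick}
\int q_\lambda(S)\,\gamma_k(dS)=(k)_\lambda\,I .
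\end{equation}
The scalar $(k)_\lambda$ is positive if $\lambda$ has at most $k$ rows, and zero otherwise. Next, for $W\sim\Wish_{d+j}(\rho)$ and Hermitian $B$,
\begin{equation}\label{eq:inverse}
\E[W^{-1}]=\frac\rho j\quad(j\ge1),\qquad
\E\big[\tr(BW^{-1})^2\big]=\frac{j\tr(B\rho)^2+\tr(B\rho B\rho)}{j(j^2-1)}\quad(j\ge2).
\end{equation}
Finally, the operator norm of $S\sim\gamma_k$ with $k\ge d$ satisfies
\begin{equation}\label{eq:norm}
\E\|S\|\le(\sqrt d+\sqrt k)^2 .
\end{equation}
Indeed, \citet[Proposition 1.4 and Theorem 1.6]{johansson} shows that $\|S\|$ has the law of the last passage time $H(k,d)$ of a $k\times d$ array of standard exponentials, and that $\E H(ik,id)/i\to(\sqrt d+\sqrt k)^2$. Concatenating paths through diagonal blocks gives $i\E H(k,d)\le\E H(ik,id)$.

\subsection{From Variance to Fidelity}

The next lemma is the usual comparison of fidelity with the Bures $\chi^2$-divergence. Appendix~\ref{app:fidelity} contains a proof.

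\begin{lemma}\label{lem:fidelity}
Let $L$ be an affine space of Hermitian matrices of trace one, and let $\rho\in L$ be positive definite. Let $\hat\rho$ be a random state in $L$ such that $\E[\tr(B\hat\rho)^2]\le\beta\tr(\rho B^2)$ for all Hermitian $B$ with $\tr(\rho B)=0$. Then $\E[1-F(\rho,\hat\rho)]\le\beta\dim L$.
\end{lemma}

\section{Bernoulli Factory Construction}

We first analyze the final measurement of Algorithm~\ref{alg:main}, then its stopping rule, and then the number of copies. The last step also provides the tool for general spectrahedra. Throughout, $B_i$ denotes the matrix $B$ acting on the $i$-th copy.

\subsection{Measuring the average copy}

Let $\cH_N\subseteq(\bbC^d)^{\otimes N}$ be the sum of the summands $\mu$ with $\mu_d\ge d-1$. For such a diagram put $k=\mu_d$ and $\nu=\mu-k$. Then $\nu$ has at most $d-1\le k$ rows, so $(k)_\nu>0$. By \eqref{eq:wick},
\[
\mathsf E_\mu(dS)=\frac{q_\nu(S)}{(k)_\nu}\,\gamma_k(dS)
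\]
is a POVM on $V_\mu$. This is the measurement in Algorithm~\ref{alg:main}. Let $\mathsf E=\bigoplus_\mu\mathsf E_\mu\otimes I$ be the resulting POVM on $\cH_N$. Its outcome is almost surely nonzero, so $\hat\rho=S/\tr S$ is a state.

\begin{lemma}\label{lem:povm}
For every Hermitian $B$, the following identities hold on $\cH_N$:
\[
\int\tr(B\hat\rho)\,\mathsf E(dS)=\frac1N\sum_{i=1}^NB_i,\qquad
\int\tr(B\hat\rho)^2\,\mathsf E(dS)=\frac{\big(\sum_iB_i\big)^2+\sum_iB_i^2}{N(N+1)}.
\]
\end{lemma}

\begin{proof}
Let $A$ be Hermitian with $I+A\succ0$, and put $C=(I+A)^{-1}$. Weighting $\gamma_k$ by $e^{-\tr(AS)}$ multiplies its mass by $\det(C)^k$ and changes the covariance of the Gaussian columns to $C$. By \eqref{eq:wick} and (S1),
\[
\int e^{-\tr(AS)}\,\mathsf E_\mu(dS)
=\frac{\det(C)^k}{(k)_\nu}\int q_\nu(C^{1/2}SC^{1/2})\,\gamma_k(dS)
=\det(C)^kq_\nu(C)=q_\mu(C).
\]
So $\int e^{-\tr(AS)}\mathsf E(dS)=C^{\otimes N}$ on $\cH_N$. Take $A=tI-zB$ with $t\ge0$, so that the right side is $\prod_i(1+t-zB_i)^{-1}$. Differentiating once and twice at $z=0$ gives
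\begin{align*}
\int e^{-t\tr S}\tr(BS)\,\mathsf E(dS)&=(1+t)^{-N-1}\sum_iB_i,\\
\int e^{-t\tr S}\tr(BS)^2\,\mathsf E(dS)&=(1+t)^{-N-2}\Big[\Big(\sum_iB_i\Big)^2+\sum_iB_i^2\Big].
\end{align*}
Integrate the first line against $dt$ and the second against $t\,dt$, over $(0,\infty)$. On the left this produces the factors $1/\tr S$ and $1/(\tr S)^2$. On the right it produces $1/N$ and $1/(N(N+1))$. Fubini's theorem applies because $|\tr(BS)|\le\|B\|\tr S$.
\end{proof}

\subsection{Mean and variance}\label{sec:mean}

Algorithm~\ref{alg:main} stops at $T=\max(n,\tau_d)$, which is finite almost surely and at least $d^2\ge4$. Let
\[
R_m=\sum_{|\lambda|=m,\ \lambda_d\ge d}\Pi_\lambda .
\]
The last row never shrinks, so the event $\{T=m\}$ has projector $Q_n=R_n$ for $m=n$, and $Q_m=R_m-R_{m-1}\otimes I$ for $m>n$. By (S3), the unnormalized state of the copies on this event is $\sigma_m=Q_m\rho^{\otimes m}\succeq0$.

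\begin{lemma}\label{lem:stop}
Each $\sigma_m$ is supported on $\cH_{m-1}\otimes\bbC^d$ and is invariant under permutations of the first $m-1$ copies. For every operator $Y$ on the first two copies,
\[
\sum_m\tr[Y\sigma_m]=\tr[Y\rho^{\otimes2}].
\]
\end{lemma}

\begin{proof}
One copy adds one box, so $\lambda^{(m)}_d\ge d$ implies $\lambda^{(m-1)}_d\ge d-1$. This gives the support. The operators $R_m$, $R_{m-1}\otimes I$ and $\rho^{\otimes m}$ all commute with permutations of the first $m-1$ copies, which gives the invariance. Finally, for $N\ge\max(n,2)$ the sum over $m\le N$ telescopes to $\tr[YR_N\rho^{\otimes N}]$. The operator $(I-R_N)\rho^{\otimes N}$ is positive semidefinite with trace $\Prb[T>N]$. So the partial sum differs from $\tr[Y\rho^{\otimes2}]$ by at most $\|Y\|\,\Prb[T>N]$, which tends to zero.
\end{proof}

\begin{lemma}\label{lem:moments}
The output of Algorithm~\ref{alg:main} satisfies $\E[\hat\rho]=\rho$ and the variance bound of Theorem~\ref{thm:main}.
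\end{lemma}

\begin{proof}
On the event $\{T=m\}$ we apply Lemma~\ref{lem:povm} with $N=m-1$. By the symmetry of $\sigma_m$, the first operator in that lemma has the same expectation as $B_1$. Hence
\[
\E[\tr(B\hat\rho)]=\sum_m\tr[B_1\sigma_m]=\tr(B\rho).
\]
By the same symmetry, the second operator has the same expectation as
\[
\frac{(N-1)B_1B_2+B_1^2+B_2^2}{N+1}=B_1B_2+\frac{(B_1-B_2)^2}{m}.
\]
The terms $B_1B_2$ sum to $\tr(B\rho)^2$ by Lemma~\ref{lem:stop}. Therefore
\[
\Var[\tr(B\hat\rho)]=\sum_{m\ge n}\frac1m\tr\big[(B_1-B_2)^2\sigma_m\big]
\le\frac1n\tr\big[(B_1-B_2)^2\rho^{\otimes2}\big],
\]
and the last trace equals $2\tr(\rho B^2)-2\tr(\rho B)^2$.
\end{proof}

\subsection{The number of copies}

The largest eigenvalue of a complex Wishart matrix is known to have the law of a last passage time, which can be read off a growing Young diagram \citep{johansson,bbp}. The next lemma shows that the copies consumed up to that time contain the entire matrix.

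\begin{lemma}\label{lem:wishart}
Let $k\ge d$. There is a sequential measurement that, for every full-rank $\rho$, stops at time $\tau_k$ and outputs $W\sim\Wish_k(\rho)$. Moreover,
\[
\E[\tau_k]=\E\|W\|\le\frac{(\sqrt d+\sqrt k)^2}{\rmin}.
\]
\end{lemma}

\begin{proof}
Write a positive definite matrix as $W=t(I-Y)$, with $t=\|W\|$. Then $Y$ is singular and $0\preceq Y\prec I$. By the Weyl integration formula, Lebesgue measure becomes $t^{d^2-1}dt\,\kappa(dY)$, where $\kappa$ is invariant under unitary conjugation. Under $\kappa$, the nonzero eigenvalues $y_1,\dots,y_{d-1}\in(0,1)$ have density proportional to $\Delta(y)^2\prod_iy_i^2$, with $\Delta(y)=\prod_{i<j}(y_i-y_j)$.

Since $\tr\rho=1$, we can expand
\[
e^{-\tr(\rho W)}=e^{-t}e^{t\tr(\rho Y)}=e^{-t}\sum_\nu\frac{t^{|\nu|}f^\nu}{|\nu|!}\tr[q_\nu(\rho)q_\nu(Y)].
\]
All terms are nonnegative. As $Y$ is singular, only diagrams with $\nu_d=0$ contribute. Put $\lambda=\nu+k$. By \eqref{eq:density}, $\Wish_k(\rho)$ is the law of $t(I-Y)$ when $(\nu,t,Y)$ has the joint law
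\begin{equation}\label{eq:joint}
c_{d,k}\,\frac{f^\nu}{|\nu|!}\cdot t^{|\lambda|-1}e^{-t}dt\cdot\det(\rho)^k\tr[q_\nu(\rho)q_\nu(Y)]\det(I-Y)^{k-d}\kappa(dY).
\end{equation}
Let $J_\nu=\int s_\nu(Y)\det(I-Y)^{k-d}\kappa(dY)$. By Schur's lemma,
\[
\mathsf F_\nu(dY)=\frac{\dim V_\nu}{J_\nu}\,q_\nu(Y)\det(I-Y)^{k-d}\kappa(dY)
\]
is a POVM on $V_\nu$. So \eqref{eq:joint} has the following description. Given $\nu$, the variable $t$ is Gamma with shape $|\lambda|$. Independently, $Y$ is the outcome of $\mathsf F_\nu$ on the state $q_\nu(\rho)/s_\nu(\rho)=q_\lambda(\rho)/s_\lambda(\rho)$. The diagram $\nu$ itself has probability $a_\nu s_\lambda(\rho)$, where by (S2)
\[
a_\nu=c_{d,k}\,(|\lambda|-1)!\,\frac{J_\nu}{(d)_\nu}.
\]

Our measurement runs weak Schur sampling until time $\tau_k$ and sets $\lambda=\lambda^{(\tau_k)}$ and $\nu=\lambda-k$. It measures $V_\lambda$ with $\mathsf F_\nu$, draws $t$ from the Gamma law of shape $\tau_k=|\lambda|$, and outputs $t(I-Y)$. By (S3), it stops at $\lambda$ with probability $f^{\lambda^-}s_\lambda(\rho)$, where $\lambda^-$ is $\lambda$ with one box removed from row $d$. It remains to show that $a_\nu=f^{\lambda^-}$.

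Put $h_i=\nu_i+d-i$ for $i<d$, and let $\propto$ hide factors that depend only on $d$ and $k$. We have $s_\nu(y)\Delta(y)=\det[y_l^{h_i-1}]$ and $\Delta(y)=\pm\det[(1-y_l)^{i-1}]$. Andr\'eief's identity gives
\[
J_\nu\propto\det\left[\int_0^1y^{h_i+1}(1-y)^{k-d+l-1}dy\right]_{i,l=1}^{d-1}
\propto\det\left[\frac{(h_i+1)!}{(h_i+k-d+l+1)!}\right]_{i,l=1}^{d-1}.
\]
Take the factor $(h_i+1)!/(h_i+k)!$ out of row $i$. Column $l$ becomes a monic polynomial in $h_i$ of degree $d-1-l$, so the remaining determinant is $\Delta(h)$. Since $(d)_\nu\propto\prod_ih_i!$, we get
\[
a_\nu\propto(|\lambda|-1)!\,\Delta(h)\prod_{i<d}\frac{h_i+1}{(h_i+k)!}.
\]
The formula in (S2), with $l_i=h_i+k$ for $i<d$ and $l_d=k-1$, gives the same expression for $f^{\lambda^-}$ up to the factor $1/(k-1)!$. So $a_\nu\propto f^{\lambda^-}$. Both $a_\nu s_\lambda(\rho)$ and $f^{\lambda^-}s_\lambda(\rho)$ sum to one over $\nu$, so the two are equal.

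Finally, $\E[\tau_k]=\E[t]=\E\|W\|$, and the bound follows from \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:moments} gives the mean and the variance. Lemma~\ref{lem:fidelity} with $\beta=2/n$ gives the fidelity. Lemma~\ref{lem:wishart} with $k=d$ gives $\E[T]\le n+\E[\tau_d]\le n+4d/\rmin$.
\end{proof}

\subsection{Spectrahedra}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Let $L$ be the affine hull of $K$, and let $\rho_0$ be a full-rank state in the relative interior of $K$. Put $L_0=L-\rho_0$.

\emph{Sufficiency.} Suppose that $K=L\cap\cD$. Use Lemma~\ref{lem:wishart} with $k=d+j$ to sample $W\sim\Wish_k(\rho)$. This takes at most $(\sqrt d+\sqrt{d+j})^2/\rmin\le(4d+2j)/\rmin$ copies in expectation. Let $Z$ be the orthogonal projection of $W$ onto $L_0$, and output
\[
\hat\rho=\E_{\rho_0}\big[\,jW^{-1}\mid Z\,\big].
\]
This is a positive semidefinite matrix, given by a fixed function of $Z$. For full-rank $\rho\in K$, the density of $\Wish_k(\rho)$ with respect to $\Wish_k(\rho_0)$ is proportional to $e^{-\tr((\rho-\rho_0)Z)}$. It depends on $W$ only through $Z$. Hence $\hat\rho=\E_\rho[jW^{-1}\mid Z]$ as well, and $\E_\rho[\hat\rho]=\rho$ by \eqref{eq:inverse}.

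To see that $\hat\rho\in L$, let $A$ be Hermitian and orthogonal to $L_0$. The variable $\phi(Z)=\tr(A(\hat\rho-\rho_0))$ is integrable with mean zero under every full-rank $\rho\in K$. That is,
\[
\E_{\rho_0}\big[\phi(Z)e^{-\tr(HZ)}\big]=0\qquad\text{for all sufficiently small }H\in L_0 .
\]
By uniqueness of Laplace transforms, $\phi(Z)=0$ almost surely. Letting $A$ run over a basis shows that $\hat\rho\in L\cap\cD=K$ almost surely. On the exceptional null set we output $\rho_0$.

Now let $j\ge2$ and $\tr(\rho B)=0$. Jensen's inequality and \eqref{eq:inverse} give
\[
\E[\tr(B\hat\rho)^2]\le\frac{j}{j^2-1}\tr(B\rho B\rho)\le\frac{\rmax}{j-1}\tr(\rho B^2),
\]
and Lemma~\ref{lem:fidelity} gives the fidelity bound.

\emph{Necessity.} Here the argument of \citet{nps21} carries over. Suppose that some $\sigma\in L\cap\cD$ is not in $K$. The segment from $\rho_0$ to $\sigma$ leaves $K$ at a point $\rho_1\ne\sigma$, which has full rank and lies on the relative boundary of $K$. Choose an affine function $\ell\ge0$ on $K$ with $\ell(\rho_1)=0<\ell(\rho_0)$. A factory run on $\rho_1$ has $\E[\ell(\hat\rho)]=0$, so $\ell(\hat\rho)=0$ almost surely. By \eqref{eq:likelihood}, the laws of the record under $\rho_0$ and $\rho_1$ have the same null sets. So $\ell(\hat\rho)=0$ almost surely under $\rho_0$ too, which contradicts $\E_{\rho_0}[\hat\rho]=\rho_0$.
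\end{proof}

\section{Lower Bounds}

In this section we prove Theorem~\ref{thm:lower}. Fix a factory for $\cD$, with the notation of \eqref{eq:likelihood}. We view $p_\omega$ as a homogeneous polynomial of degree $T(\omega)$ on Hermitian matrices.

\subsection{A factory must certify full rank}

\begin{lemma}\label{lem:vanish}
For $\Prb_*$-almost every $\omega$, we have $p_\omega(S)=0$ for $\gamma_{d-1}$-almost every $S$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a state and $u$ a unit vector with $\sigma u=0$. Approximate $\sigma$ by full-rank states $\rho_i$. By Fatou's lemma and unbiasedness,
\[
\int(u^*\hat\rho_\omega u)\,p_\omega(\sigma)\,\Prb_*(d\omega)\le\liminf_iu^*\rho_iu=0 .
\]
Apply this to $\sigma=S/\tr S$ with $S\sim\gamma_{d-1}$. The kernel of $S$ is a uniformly random line, so for each fixed $\omega$ we have $u^*\hat\rho_\omega u>0$ almost surely. Tonelli's theorem finishes the proof.
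\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
By Lemma~\ref{lem:vanish} and \eqref{eq:wick}, $\sum_\lambda(d-1)_\lambda\tr[M_\omega\Pi_\lambda]=0$ for almost every $\omega$. Thus $M_\omega$ is supported on the summands with $\lambda_d\ge1$. The last row never shrinks, so the operator in \eqref{eq:subpovm} is supported on the summands with $\lambda^{(N)}_d\ge1$. Being at most $I$, it is at most the projector onto them. For every state $\rho$ this gives
\[
\Prb_\rho[T\le N]\le\Prb_\rho[\tau_1\le N].
\]
If $\rho$ is singular, the right side is zero by (S1). Otherwise, by (S5), $\tau_1$ has the law of the time needed to see the letters $d,d-1,\dots,1$ in this order. Its mean is $\tr(\rho^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c) and of its converse]
Suppose that the factory measures at most $d-1$ copies at a time. Then $p_\omega(S)$ is a product of factors $\tr[MS^{\otimes i}]$ with $i\le d-1$ and $0\ne M\succeq0$. By \eqref{eq:wick}, $\int S^{\otimes i}\gamma_{d-1}(dS)\succ0$ for such $i$. So at $S=GG^*$, each factor is a nonzero polynomial in the real and imaginary parts of $G$. Hence $p_\omega(S)>0$ almost surely, which contradicts Lemma~\ref{lem:vanish}.

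For the converse, it suffices to sample $\Wish_k(\rho)$ by measuring $d$ copies at a time. Let $\Pi$ be the antisymmetric projector on $d$ copies. The effect $\Pi/d$ gives a coin of bias $c=\det(\rho)/d$. For a state $A$, the operator $\frac1d\sum_iA_i$ lies between $0$ and $I$, commutes with $\Pi$, and equals $1/d$ on its range. So $\frac1d\sum_iA_i-\frac1d\Pi$ is also an effect, and it gives a coin of bias $\tr(\rho A)-c$.

Flip the $c$-coin until it has succeeded $kd$ times, and let $t$ be a sum of independent standard exponentials, one for each flip. Then $t$ is Gamma with shape $kd$ and rate $c$. Draw $S\sim\gamma_k$, and put $A=S/\tr S$ and $W=tA$. This matrix has density proportional to $\det(W)^{k-d}e^{-c\tr W}$. Now flip the coin of bias $\tr(\rho A)-c$ a Poisson number of times with mean $t$. Accept $W$ if all these flips fail, and restart otherwise. The acceptance probability is $e^{-\tr(\rho W)+c\tr W}$, so the accepted matrix has the density \eqref{eq:density}.
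\end{proof}

\subsection{A factory must locate the smallest eigenvector}

When one eigenvalue is much smaller than the others, part (a) only gives about $1/\rmin$. The extra factor $d-1$ arises because the output must be nearly orthogonal to an unknown eigenvector.

Let $u$ be a uniformly random unit vector, and put $P_u=I-uu^*$ and $\sigma_u=P_u/(d-1)$. Write $A\circ\sigma=(A\sigma+\sigma A)/2$, and let $Dg(\sigma)[H]$ be the derivative of $g$ at $\sigma$ in the direction $H$.

\begin{lemma}\label{lem:uncertainty}
Let $g(\sigma)=\tr[M\sigma^{\otimes N}]$ with $M\succeq0$, let $A$ be a state, and let $\delta>0$. Then
\[
\E_u\big[(u^*Au)\,g(\sigma_u)\big]\ \ge\ \E_u\big[(2\delta-d\delta^2)\,g(\sigma_u)-\delta^2Dg(\sigma_u)[A\circ\sigma_u]\big].
\]
\end{lemma}

\begin{proof}
Let $\Lambda_N=\E_u[P_u^{\otimes N}]$. By Schur's lemma and (S2), it acts on the summand $\lambda$ as the scalar $(d-1)_\lambda/(d)_\lambda$. Let $X$ be the operator of (S4) on $N+1$ copies. It commutes with $\Lambda_N\otimes I$, it satisfies $d+X\succeq I$, and
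\[
\Lambda_{N+1}=(d-1+X)(d+X)^{-1}(\Lambda_N\otimes I).
\]
Since $1/y\ge2\delta-\delta^2y$ for $y>0$, it follows that
\[
\E_u[P_u^{\otimes N}\otimes uu^*]=\Lambda_N\otimes I-\Lambda_{N+1}=(d+X)^{-1}(\Lambda_N\otimes I)\succeq(2\delta-d\delta^2-\delta^2X)(\Lambda_N\otimes I).
\]
Divide by $(d-1)^N$ and take the trace against $M\otimes A$. The term with $X$ is real, and it equals $\E_u\sum_i\tr[MA_i\sigma_u^{\otimes N}]$. Taking real parts replaces $A\sigma_u$ by $A\circ\sigma_u$ in the $i$-th position, and the sum becomes $Dg(\sigma_u)[A\circ\sigma_u]$.
\end{proof}

We also need to differentiate the unbiasedness condition.

\begin{lemma}\label{lem:derivative}
Let $\rho$ have full rank, and suppose that $\E_\rho[T]<\infty$. For Hermitian $H$ we have $|Dp_\omega(\rho)[H]|\le(\|H\|/\rmin)\,T(\omega)\,p_\omega(\rho)$. If also $\tr H=0$, then
\[
\int\hat\rho_\omega\,Dp_\omega(\rho)[H]\,\Prb_*(d\omega)=H .
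\]
\end{lemma}

\begin{proof}
Let $C=\|H\|/\rmin$, so that $-C\rho\preceq H\preceq C\rho$. For small $t>0$,
\[
p_\omega(\rho\pm tH)\ge(1-Ct)^{T}p_\omega(\rho)\ge(1-CtT)\,p_\omega(\rho).
\]
This gives the first claim. It also bounds the difference quotients from below by the integrable function $-CTp_\omega(\rho)$. Let $B\succeq0$ and $\tr H=0$. Unbiasedness at $\rho$ and $\rho+tH$, together with Fatou's lemma, gives $\int\tr(B\hat\rho_\omega)Dp_\omega(\rho)[H]\,\Prb_*(d\omega)\le\tr(BH)$. Replacing $H$ by $-H$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Part (a) gives $\E[T]\ge\tr(\rho^{-1})\ge d^2$ for every full-rank state, which settles the case $\delta=1/d$. Let $\delta<1/d$, put $\theta=1-d\delta$, and consider
\[
\rho_u=\theta\sigma_u+\delta I .
\]
This state has smallest eigenvalue $\delta$, with eigenvector $u$. Let $\bar T=\E_u\E_{\rho_u}[T]$, which we may assume to be finite. We will show that $\bar T\ge(d-1)(1/\delta-d)$.

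Expanding the tensor power writes $\sigma\mapsto p_\omega(\theta\sigma+\delta I)$ as a sum of functions $\tr[M\sigma^{\otimes N}]$. Each $M$ is a positive multiple of a partial trace of $M_\omega$. Apply Lemma~\ref{lem:uncertainty} to each term with $A=\hat\rho_\omega$, add up, and integrate over $\omega$. The left side becomes $\E_u[u^*\rho_uu]=\delta$, so
\[
\delta\ \ge\ 2\delta-d\delta^2-\delta^2\theta\,\E_u[\Phi_u],\qquad\text{where}\quad
\Phi_u=\int Dp_\omega(\rho_u)[\hat\rho_\omega\circ\sigma_u]\,\Prb_*(d\omega).
\]
The integrals converge absolutely by Lemma~\ref{lem:derivative}. Since $\delta-d\delta^2=\delta\theta$, the inequality says that $\E_u[\Phi_u]\ge1/\delta$.

We now bound $\Phi_u$ from above, for any $u$ with $\E_{\rho_u}[T]<\infty$. Define a linear map on Hermitian matrices by
\[
\Psi(A)=A\circ\sigma_u-\tr(A\sigma_u)\,\rho_u .
\]
Its values are traceless, and its trace as a linear map is $d-\tr(\rho_u\sigma_u)\le d$. By homogeneity, $Dp_\omega(\rho_u)[\rho_u]=Tp_\omega(\rho_u)$. Therefore
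\[
\Phi_u=\int Dp_\omega(\rho_u)[\Psi(\hat\rho_\omega)]\,\Prb_*(d\omega)+\E_{\rho_u}\big[T\tr(\hat\rho\,\sigma_u)\big].
\]
Expand $\hat\rho_\omega$ in an orthonormal basis $(A_a)$ of the Hermitian matrices. By Lemma~\ref{lem:derivative}, the first term equals $\sum_a\tr(A_a\Psi(A_a))$, which is the trace of $\Psi$. The second term is at most $\E_{\rho_u}[T]/(d-1)$. Hence $1/\delta\le d+\bar T/(d-1)$, as claimed.

Some $u$ has $\E_{\rho_u}[T]\ge\bar T$. Averaging the two lower bounds $d^2$ and $(d-1)(1/\delta-d)$ gives the last inequality in (b).
\end{proof}

These states satisfy $\rho_u^{-1}\preceq uu^*/\delta+dI$. Lemma~\ref{lem:wishart} and \eqref{eq:norm} then give $\E[\tau_d]=\E\|G^*\rho_u^{-1}G\|\le d/\delta+4d^2$, where $G$ is a $d\times d$ standard complex Gaussian matrix. This is the upper bound quoted in the introduction.

\subsection{Relaxing the Conditions in Theorem~\ref{thm:main}}

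\paragraph{The state has full rank.} Theorem~\ref{thm:lower}(a) shows that this assumption is needed. If the support of $\rho$ is known, we can work inside it. Otherwise we can replace each copy by $I/d$ with probability $\varepsilon$. The factory is then exactly unbiased for $(1-\varepsilon)\rho+\varepsilon I/d$, and it uses at most $n+4d^2/\varepsilon$ copies on every input.

\paragraph{The output is classical.} If we only want to hand out $M$ systems that each have state $\rho$, the rank assumption can be dropped. Run Algorithm~\ref{alg:main} with $n=1$ on at most $M$ copies. If it stops, give each recipient a system prepared in the state $\hat\rho$. If it does not, give out the $M$ copies themselves, whose unnormalized state $(I-R_M)\rho^{\otimes M}$ is permutation invariant. As in Section~\ref{sec:mean}, each recipient's expectation of $B$ is
\[
\tr[B_1R_M\rho^{\otimes M}]+\tr[B_1(I-R_M)\rho^{\otimes M}]=\tr(B\rho).
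\]
So every state can be broadcast exactly to $M$ recipients, using at most $\min(M,4d/\rmin)$ copies in expectation.

\paragraph{What we do not prove.} Our bounds count copies. We allow exact measurements with continuous outcomes, and we do not bound the number of gates or the time needed to compute the conditional expectation in Theorem~\ref{thm:spec}. Also, the accuracy per copy in Theorem~\ref{thm:spec} loses a factor of the condition number $\rmax/\rmin$, while that of Theorem~\ref{thm:main} does not. We do not know whether this loss can be avoided for every spectrahedron.

\appendix

\section{Proof of Lemma~\ref{lem:fidelity}}\label{app:fidelity}

Give the real space of Hermitian $B$ with $\tr(\rho B)=0$ the Euclidean norm $\tr(\rho B^2)^{1/2}$. Let $\chi$ be the squared norm of the functional $B\mapsto\tr(B\hat\rho)=\tr(B(\hat\rho-\rho))$ on this space. The functional vanishes on every $B$ with $\tr(BH)=0$ for all $H\in L-\rho$. These $B$ form a fixed subspace of codimension at most $\dim L$. Summing the hypothesis over an orthonormal basis of its orthogonal complement gives $\E[\chi]\le\beta\dim L$.

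It remains to show that $1-F(\rho,\hat\rho)\le\chi$. By \citet{fuchs}, there is an orthonormal basis $(v_i)$ of $\bbC^d$ in which $p_i=v_i^*\rho v_i$ and $\hat p_i=v_i^*\hat\rho v_i$ satisfy $F(\rho,\hat\rho)=(\sum_i\sqrt{p_i\hat p_i})^2$. Take $B=\sum_i(\hat p_i/p_i-1)v_iv_i^*$. Then $\tr(\rho B)=0$, and both $\tr(B\hat\rho)$ and $\tr(\rho B^2)$ equal $\sum_i(\hat p_i-p_i)^2/p_i$. So this sum is at most $\chi$, and
\[
1-F\le2(1-\sqrt F)=\sum_i\big(\sqrt{\hat p_i}-\sqrt{p_i}\big)^2\le\sum_i\frac{(\hat p_i-p_i)^2}{p_i}\le\chi . \tag*{$\square$}
\]

\end{document}
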